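\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\SWS}{SWS}

\title{Inspection Timing with Weak Detection and Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal uses costly inspections to keep an agent working on a project. Shirking leaves evidence at one rate, and working erases it at another. Ball and Knoepfle show that if evidence is permanent and accumulates fast enough, then optimal inspections are either periodic or arrive at a constant hazard rate after a delay. We remove both restrictions. For all parameter values, we give explicit necessary and sufficient conditions for periodic inspections to be optimal. When these conditions fail, new policies with time-varying hazard rates appear, even if evidence is permanent. For maintenance tasks, we solve the problem at every detection and recovery rate. For innovation tasks with recovery, we show that the optimal policy is unique and that only deviations with at most two spells of shirking matter. We give a policy in closed form and determine exactly when it is optimal.
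\end{abstract}

\section{Introduction}

An audit rarely uncovers everything. A contractor who skips tests may leave no trace for months. A plant that has neglected its safety routines can often put things in order before the inspector arrives. This paper asks how inspections should be timed when evidence of shirking accumulates slowly and can be erased by later work.

We use the model of \citet{BK}, henceforth BK. An agent privately works or shirks. Work produces a breakthrough at rate $\lambda_G$, and shirking produces a breakdown at rate $\lambda_B$. The task is called \emph{innovation} if $\lambda_G>\lambda_B$ and \emph{maintenance} if $\lambda_B>\lambda_G$. Shirking creates hidden evidence at rate $\delta$, and work erases it at the recovery rate $\rho$. The principal fires the agent if an inspection finds evidence. She seeks the cheapest inspection policy under which he always works. Both players discount at rate $r$.

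BK's main theorem (their Theorem 3) assumes that
\begin{equation}\label{eq:BK}
\rho=0\qquad\text{and}\qquad \delta>2\lambda_G-\lambda_B+r .
\end{equation}
It says that periodic inspections are optimal if $\lambda_B$ is below a threshold. Above the threshold, the optimal time between inspections consists of a delay, an atom, and then a constant hazard rate. BK extend this conclusion to large $\delta$ and small $\rho$ when shirking has the higher flow payoff (their Theorem 5). They also show that a constant hazard rate is optimal if $\rho>0$ and $\rho\ge\delta+\lambda_B-\lambda_G$ (their Theorem 4). These results leave open the cases of weak detection and intermediate recovery.

We allow every $\delta$ and $\rho$ for which work can be induced. Our first result, Theorem~\ref{thm:periodic}, says exactly when inspections should be predictable. The answer compares four lengths of time, each defined by a scalar equation. Without recovery, a threshold in $\lambda_B$ survives for every $\delta$. With recovery, the principal must often randomize even if the task is innovation.

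The other half of BK's theorem does not survive. When detection is weak, their random policy can fail to induce work. The agent shirks briefly after an inspection, works as the atom approaches, and shirks again once it has passed. Theorem~\ref{thm:maintenance} gives the optimal response for maintenance tasks. After a delay, the principal inspects so that, at each date, an agent who shirked for a suitable initial spell is just willing to resume. These indifference conditions form a two-dimensional differential equation, and only the length of the delay remains to be chosen. Theorems~\ref{thm:periodic} and~\ref{thm:maintenance} together solve BK's main model ($\rho=0$) for all parameter values.

Theorem~\ref{thm:innovation} treats innovation with recovery. There the natural policy makes a shirking agent indifferent about when to \emph{stop}. We give this policy in closed form, with a necessary and sufficient condition for its optimality. When that condition fails, we have no formula for the whole policy. We still prove that it is unique, identify a sufficient family of incentive constraints, determine whether the time between inspections is bounded, and find its tail if it is not.

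Section~\ref{sec:model} states the model, and Section~\ref{sec:dev} computes the gains from the relevant deviations. Sections~\ref{sec:periodic} and~\ref{sec:random} treat periodic and random inspections. Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Related literature}

The closest paper is BK. The model, its recursive formulation, and the policy with a delay and a constant hazard rate are theirs. So are two tools that we use: shirking comes first on any interval without inspections, and sums of exponentials have few zeros. Our proofs that periodic inspections and BK's random policy are optimal, where they are, use essentially their multipliers. BK also consider shirk-work-shirk deviations, and they use \eqref{eq:BK} to show that these are unprofitable. Our contributions are the necessary conditions and the solutions in the regions where their policies fail.

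The evidence process with $\rho=\delta$ comes from \citet{BM}. With that technology, \citet{VMS} show that a constant hazard rate is the cheapest way to provide incentives. The binding constraints in their problem are local. \citet{CKLT} study the timing of a single interim review with bounded rewards, and they find that a random date can help for a different reason.

BK guess the binding deviations and then verify the guess. In our range of parameters, these deviations are hard to guess, so we derive them. We show that multipliers on the full set of deviations exist and that the agent's best responses are totally ordered. The ordering rests on a revealed-preference argument of the kind used in monotone comparative statics \citep{MS}. The form of the solution then follows from the sign of a single function.

\section{Model}\label{sec:model}

\subsection{Setting}

\paragraph{Environment} At each time $t\ge0$, the agent shirks ($b_t=1$) or works ($b_t=0$). The project ends in a breakthrough at rate $\lambda_G(1-b_t)$ and in a breakdown at rate $\lambda_Bb_t$, where $\lambda_G,\lambda_B\ge0$.

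\paragraph{Inspection technology} Initially there is no evidence. When absent, evidence appears at rate $\delta b_t$. When present, it disappears at rate $\rho(1-b_t)$, where $\rho\ge0$. Neither player observes it between inspections. An inspection costs the principal $1$ and reveals whether evidence is present. If it is, the agent is fired and gets $0$.

\paragraph{Payoffs} The discount rate is $r>0$. The agent's flow payoff, including the expected flow from breakthroughs and breakdowns, is $u_1$ while working and $u_0$ while shirking. Let
\[
\lambda_1=\lambda_G+r,\qquad \lambda_0=\lambda_B+r,\qquad U_i=\frac{u_i}{\lambda_i},\qquad g=\frac{\lambda_0(U_0-U_1)}{U_1}.
\]

\begin{as}\label{as:main}
$U_0>U_1>0$ and $\delta>g$.
\end{as}

These are BK's standing assumptions, and we maintain them throughout. If $\delta\le g$, no policy induces work; see \eqref{eq:local}. We also write
\[
k=\lambda_B-\lambda_G,\qquad \alpha=\lambda_1+\rho,\qquad \beta=\lambda_0+\delta,\qquad \kappa=\beta-\alpha=\delta+k-\rho .
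\]

\subsection{Principal's problem}

The problem renews after each passed inspection. A policy is therefore optimal if and only if, after almost every history, the distribution $F$ of the time $T>0$ until the next inspection solves a one-cycle problem (BK, Sections 4 and 7). To state it, let $D_t$ be the discounted survival probability and $z_t$ the probability that evidence is present:
\[
\dot D=-(\lambda_1+kb)D,\qquad \dot z=\delta(1-z)b-\rho z(1-b),\qquad D_0=1,\quad z_0=0 .
\]
If the agent follows the path $b$ until an inspection at $t$ and works thereafter, he gets $\int_0^tD_s[b_su_0+(1-b_s)u_1]\de s+D_t(1-z_t)U_1$. This equals $U_1[1+h(b;t)]$, where
\[
h(b;t)=g\int_0^t b_sD_s\de s-D_tz_t .
\]
The principal chooses $F$ to solve
\begin{equation}\label{eq:P}
\text{minimize}\quad \E e^{-\lambda_1T}\qquad\text{subject to}\quad J(b):=\E h(b;T)\le0\ \text{ for all } b .
\end{equation}
Let $C^*$ be the value of \eqref{eq:P}. We identify a policy with $F$. A periodic policy is a constant $T$.

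We use the following result (BK, Theorem 4): if $\rho>0$ and $\kappa\le0$, then the unique solution of \eqref{eq:P} is exponential with rate $g\alpha/(\delta-g)$.

\section{Warm-up: Gains from deviating}\label{sec:dev}

For $s\le t$, let $\SWS(s,t)$ be the path that shirks on $[0,s)\cup[t,\infty)$. Write $\SW(s)=\SWS(s,\infty)$ and $\WS(t)=\SWS(0,t)$. Define
\[
\psi(s)=\frac{g}{\lambda_0}\bigl(e^{ks}-e^{-\lambda_1s}\bigr),\qquad \phi(s)=e^{\rho s}\bigl(1-e^{-\delta s}\bigr),\qquad R(s)=\frac{\psi(s)}{\phi(s)},
\]
with $R(0)=g/\delta$ by continuity. Given $F$, let
\[
V(t)=J(\WS(t)),\qquad N(t)=\E\, e^{-\alpha(T\wedge t)-\beta(T-t)^+}.
\]
Shirking until $s$ leads to $D_s=e^{-\lambda_0s}$ and $z_s=1-e^{-\delta s}$, and the remaining gain is linear in $(D_s,D_sz_s)$. Hence, if $F$ has no mass before $s$,
\begin{equation}\label{eq:SWS}
J(\SWS(s,t))=e^{-ks}\bigl[\psi(s)+V(t)-\phi(s)N(t)\bigr].
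\end{equation}

Let $c(z)=\delta-\kappa z$ and $c_t=c(1-e^{-\delta t})=\rho-k+\kappa e^{-\delta t}$. Four lengths of time govern the solution.
\begin{itemize}[itemsep=2pt]
\item $\tau_S$ is the positive root of $g(e^{\lambda_0\tau}-1)=\lambda_0(1-e^{-\delta\tau})$. It is the longest period that deters the agent from always shirking. The function $e^{\alpha s}R(s)$ is strictly increasing and equals $1$ at $\tau_S$.
\item $\tau_L=\alpha^{-1}\log(\delta/g)$ is the longest period that deters an instant of shirking just after an inspection.
\item $\tau_N=\inf\{t:c_t\le g\}$ is a point of no return. After shirking this long, the agent does not work even just before a certain inspection. It is finite if and only if $u_0-u_1>\rho U_1$.
\item $\hat\tau=\delta^{-1}\log(1+\delta/k)$ if $k>0$, and $\hat\tau=\infty$ otherwise. This is BK's delay.
\end{itemize}

When $\hat\tau<\tau_S$, the \emph{BK policy} has no mass before $\hat\tau$, an atom at $\hat\tau$, and the hazard rate $\gamma^*=g\beta/(\delta-g)$ thereafter. The atom is chosen so that always shirking gains zero.

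\section{Optimality of periodic inspections}\label{sec:periodic}

\begin{thm}[Periodic inspections]\label{thm:periodic}\mbox{}
\begin{enumerate}
\item Suppose $\rho=0$. A periodic policy is optimal if and only if
\[
\tau_S\le\hat\tau\qquad\text{or}\qquad \tau_L\le\tau_S .
\]
The optimal period $\tau^*$ solves $e^{-\lambda_1\tau^*}=\max_{s\le\tau^*}R(s)$.
\item Suppose $\rho>0$. A periodic policy is optimal if and only if
\[
\tau_N\le\tau_S\le\min\{\hat\tau,\tau_L\}.
\]
In this case, the period is $\tau_S$ and no other policy is optimal.
\end{enumerate}
\end{thm}

Consider an agent who shirks and then returns to work. His loss from a later inspection at $t$ is proportional to $e^{-\alpha t}$, while its cost to the principal is $e^{-\lambda_1t}$. Without recovery these are proportional, so randomizing does not help against such a deviation. With recovery, the loss is strictly convex in the cost, and randomizing does help. A periodic policy can then be optimal only if always shirking binds. For example, if $u_0\le u_1$, periodic inspections are optimal at $\rho=0$ and strictly suboptimal at every $\rho>0$.

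\begin{rem}[Threshold]\label{rem:threshold}
Let $\rho=0$ and fix $(\lambda_G,\delta,r,u_0,u_1)$. For every $\delta$, there is a threshold $\bar\lambda_B>\lambda_G$ such that a periodic policy is optimal if and only if $\lambda_B\le\bar\lambda_B$. If \eqref{eq:BK} holds and $k>0$, then $R$ is strictly increasing. Hence $\tau_S<\tau_L$, and part (i) reduces to BK's condition.
\end{rem}

\section{Optimal timing of random inspections}\label{sec:random}

By Theorem~\ref{thm:periodic} and BK's Theorem 4, it remains to treat $\kappa>0$, with either $k\ge0$, or $k<0$ and $\rho>0$.

\subsection{Maintenance\texorpdfstring{: $\lambda_B\ge\lambda_G$}{}}

We include the boundary case $k=0$ here. For a delay $\tau>0$, let
\[
\Psi_\tau(x)=\min_{0\le s\le\tau}\{\phi(s)x-\psi(s)\},\qquad N_\tau=\inf_{0\le s<\tau}\frac{\psi(\tau)-\psi(s)}{\phi(\tau)-\phi(s)} .
\]
The function $\Psi_\tau$ is concave, nondecreasing, and nonpositive. Its right derivative $\Psi_\tau'(x)$ equals $\phi$ at the smallest minimizer. The number $N_\tau$ is the largest $x$ for which $s=\tau$ is a minimizer.

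By \eqref{eq:SWS}, a policy with delay $\tau$ deters the deviations $\SWS(s,t)$ with $s\le\tau\le t$ exactly when $V(t)\le\Psi_\tau(N(t))$ for $t\ge\tau$. Imposing equality leads to the system
\begin{equation}\label{eq:ODE}
\dot N=\kappa e^{-\alpha t}n,\qquad \dot W=-\beta n,\qquad\text{where}\quad n=\frac{gW-ke^{\lambda_1t}\Psi_\tau(N)}{\delta-g-\kappa e^{-\rho t}\Psi_\tau'(N)},
\end{equation}
with $N(\tau)=N_\tau$ and $W(\tau)=1-e^{\alpha\tau}N_\tau$. We show that it has a unique solution as long as $W>0$. Call $\tau$ \emph{admissible} if $W>0$ on $[\tau,\infty)$ and $\Psi_\tau(N(t))\to0$ as $t\to\infty$. For admissible $\tau$, define
\[
F_\tau(t)=0\quad\text{for } t<\tau,\qquad F_\tau(t)=1-W(t)-n(t)\quad\text{for } t\ge\tau .
\]

\begin{thm}[Random inspections for maintenance]\label{thm:maintenance}
Suppose that $k\ge0$, $\kappa>0$, and no periodic policy is optimal.
\begin{enumerate}
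\item For each admissible $\tau$, the function $F_\tau$ is a feasible distribution with support $[\tau,\infty)$. There is a cheapest $F_\tau$, and it is optimal. The optimal policy is unique, except possibly if $\rho=0$ and $C^*=g/\delta$.
\item Suppose $\hat\tau<\tau_S$. The BK policy is optimal if and only if $R(s)\le R(\hat\tau)$ for all $s\le\hat\tau$. It then equals $F_{\hat\tau}$ and is uniquely optimal. For $\rho=0$, the condition is
\begin{equation}\label{eq:BKexact}
(\delta+k)\bigl(e^{k\hat\tau}-e^{-\lambda_1\hat\tau}\bigr)\ge\lambda_0 .
\end{equation}
\end{enumerate}
\end{thm}

Under $F_\tau$, an agent who has not been inspected by $t\ge\tau$ prefers to shirk if his probability of evidence exceeds
\[
z^*_t=e^{-\rho t}\Psi_\tau'(N(t)).
\]
This cutoff weakly falls over time. An agent who shirked longer during the delay resumes shirking sooner. If $R(\tau)=\max_{s\le\tau}R(s)$, then $N_\tau=R(\tau)$ and $\Psi_\tau(N(t))=z^*_t=0$, so the hazard rate is the constant $\gamma^*$. The next example shows that these special members of the family do not suffice.

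\begin{ex}\label{ex:weak}
Let $\rho=0$, $\lambda_1=3$, $\lambda_0=4$, $\delta=1$, and $g=1/85$. Then $\hat\tau=\log2$, $\tau_S=\log4$, and $\tau_L=\frac13\log85$, so no periodic policy is optimal. The left side of \eqref{eq:BKexact} is $15/4<4$. The optimal policy is unique, and it is not of BK's form for any choice of delay, atom, and constant hazard rate (Appendix~\ref{sec:example}).
\end{ex}

\subsection{Innovation\texorpdfstring{: $\lambda_G>\lambda_B$}{}}

Suppose that $k<0$, $\rho>0$, $\kappa>0$, and no periodic policy is optimal. We show that $R$ has a unique maximizer $s^*\ge0$ and that $s^*<\tau_N$. Let $F^{\SW}$ be the atomless distribution with no mass before $s^*$ and with hazard rate
\begin{equation}\label{eq:H}
H(t)=\frac{g}{c_t-g}\Bigl(\alpha+\frac{\dot c_t}{c_t}\Bigr),\qquad s^*<t<\tau_N .
\end{equation}
Under this policy, every deviation $\SW(s)$ with $s\ge s^*$ gains zero. If $\tau_N$ is finite, the hazard rate explodes there, so the inspection is a surprise within a known window. Let
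\[
\ell_t=(\rho-k)(g+\lambda_0)+\beta\kappa e^{-\delta t}.
\]

\begin{thm}[Random inspections for innovation]\label{thm:innovation}
Suppose that $k<0$, $\rho>0$, $\kappa>0$, and no periodic policy is optimal.
\begin{enumerate}
\item The optimal policy is unique. It solves the relaxation of \eqref{eq:P} that keeps only the deviations that shirk on a set $[0,s)\cup[t,t')$, with $0\le s\le t\le t'\le\infty$. Its support is bounded if and only if $\tau_N<\infty$. If $\tau_N=\infty$, its hazard rate is $H(t)$ for all large $t$.
\item The policy $F^{\SW}$ is feasible. It is optimal if and only if
\begin{equation}\label{eq:SWcond}
\int_{s^*}^{\tau_N}\exp\Bigl\{-\int_{s^*}^u\Bigl(\lambda_1+\frac{\alpha g}{c_x-g}\Bigr)\de x\Bigr\}\de u\le\frac{c_{s^*}-g}{\ell_{s^*}} .
\end{equation}
This holds, in particular, if $|k|(\rho-k)(g+\lambda_0)\ge(\delta+k)\beta\kappa e^{-\delta s^*}$.
\end{enumerate}
\end{thm}

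The proofs share one idea. Think of the multipliers as a population of deviating agents, and let $w(t)$ be the mass that shirks at time $t$. Because best responses are ordered, agents leave and enter the shirking group in a fixed order. The function $w$ cannot rise while there are no inspections. For maintenance, it rises forever once inspections begin, which gives the deviations $\SWS(s,t)$. For innovation, it can rise during at most one phase. Condition \eqref{eq:SWcond} says that the multipliers associated with $F^{\SW}$ need no such phase.

\section{Conclusion}\label{sec:conclusion}

Whether inspections should be predictable can be decided, for every detection and recovery rate, by comparing four lengths of time. When they should be random, a constant hazard rate is a special case. In general the principal must also deter an agent who may already have left evidence, and the hazard rate tracks his incentive to resume or to stop shirking. A formula for the whole policy in the innovation case when \eqref{eq:SWcond} fails remains open.

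\appendix
\section{Main proofs}\label{sec:proofs}

\subsection{Preliminaries}

\paragraph{Notation} Let $\BB$ be the set of measurable paths $b\colon[0,\infty)\to[0,1]$, with the weak$^*$ topology. It is compact and metrizable, and $\{0,1\}$-valued step functions are dense in it. The equations for $D$ and $z$ are affine in $b$, so $h$ is continuous on $\BB\times[0,\infty]$. We may therefore impose the constraint in \eqref{eq:P} on all of $\BB$. With $y=Dz$,
\begin{equation}\label{eq:hdot}
\dot y=\delta bD-(\alpha+\kappa b)y,\qquad \dot h=\alpha y-bD\,(c(z)-g).
\end{equation}
Given $F$, let $\bar F_t=1-F(t)$ and let $\bar t\le\infty$ be the supremum of its support. The letters $K$ and $\eps$ denote positive constants that may depend on a compact time interval but not on the path.

\paragraph{Marginal incentives} For a path $b$, let
\[
n_t=\int_{(t,\infty)}e^{-\int_t^u(\alpha+\kappa b)}\de F(u),\qquad v_t=\int_t^\infty\frac{D_u}{D_t}\,b_u\,(g\bar F_u-\delta n_u)\de u .
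\]
These depend only on $b$ after $t$. If the agent is in state $(D,z)$ at $t$ and then follows $b$, the remaining part of $J$, namely $g\int_t^\infty bD\bar F-\int_{(t,\infty)}y\de F$, equals $D(v_t-zn_t)$. Define
\[
\sigma_t(z;b)=g\bar F_t-kv_t-c(z)n_t,\qquad \sigma_t=\sigma_t(z_t;b).
\]
We have $\de n=(\alpha+\kappa b)n\de t-\de F$ and $\dot v=(\lambda_1+kb)v-b(g\bar F-\delta n)$. Differentiate, with respect to $t$, the gain from following $b'$ until $t$ and $b$ afterward. This gives the first identity below, and the product rule gives the second:
\begin{align}
J(b')-J(b)&=\int_0^\infty(b'_t-b_t)\,D'_t\,\sigma_t(z'_t;b)\de t,\label{eq:diff}\\
\de(D\sigma)&=D\,(c(z)-g)\de F-D\,(\lambda_1g\bar F+\delta\rho n)\de t .\label{eq:dsigma}
\end{align}

By \eqref{eq:diff}, a best response shirks where $\sigma>0$ and works where $\sigma<0$, almost everywhere. By \eqref{eq:dsigma}, it is therefore nonincreasing on each open subinterval of $(0,\bar t)$ without $F$-mass. We refer to this as \emph{shirking first}. The same holds for a path that is optimal on such an interval given its values elsewhere. Write $n^0$ for $n$ when $b\equiv0$. If $F$ is feasible, then $b\equiv0$ is a best response, so right-continuity gives the \emph{local constraints}
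\begin{equation}\label{eq:local}
g\bar F_t\le\delta n^0_t,\qquad t\ge0 .
\end{equation}

Suppose $\kappa>0$, $t<\bar t$, and $z<z'$. Suppose that from time $t$, path $b$ is weakly better than $b'$ in state $z$, and $b'$ is weakly better than $b$ in state $z'$. Then $n\ge n'>0$ and $v-v'=\zeta(n-n')$ for some $\zeta\in[z,z']$. Hence
\begin{equation}\label{eq:compare}
\sigma_t(z';b')-\sigma_t(z;b)=[\delta(1-\zeta)+\rho\zeta](n-n')+\kappa(\zeta-z)n+\kappa(z'-\zeta)n'>0 .
\end{equation}
If $\bar t<\infty$, the definitions of $n$ and $v$ also give
\begin{equation}\label{eq:end}
\bigl|\sigma_t/\bar F_t-g+c(z_t)\bigr|\le K(\bar t-t),\qquad t<\bar t .
\end{equation}

\begin{lem}[Best responses]\label{lem:BR}
Let $\kappa>0$ and let $F$ be feasible. The following hold on $[0,\bar t)$.
\begin{enumerate}
\item Every best response has $\sigma\ne0$ almost everywhere, so we may take $b_t=1\{\sigma_t>0\}$.
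\item Any two best responses are pointwise ordered.
\item For each $L<\bar t$, there is $\eps>0$ such that, along every best response, $t\le L$ and $\sigma_t\le0$ imply $c(z_t)\ge g+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $b'$ equal $1$ on $\{t<\bar t:\sigma_t=0\}$ and equal $b$ elsewhere. By \eqref{eq:diff}, $J(b')-J(b)=\kappa\int(b'-b)D'(z'-z)n$. We have $z'_t>z_t$ as soon as $\int_0^t(b'-b)>0$. So optimality forces $b=1$ almost everywhere on this set. Replacing $1$ by $0$ forces $b=0$ almost everywhere on it. The set is therefore null.

(ii) Let $b,b'$ be best responses. Each is optimal from the state that it reaches. Where $z<z'$, \eqref{eq:compare} gives $\sigma<\sigma'$, so $b\le b'$ and $\frac{\de}{\de t}(z'-z)\ge-(\delta+\rho)(z'-z)$. Thus a strict inequality between the states persists. After relabeling, $z\le z'$ everywhere and $b\le b'$ almost everywhere. Where $z=z'$, the identity in \eqref{eq:compare} holds with $\zeta=z$, and $n\ge n'$. So $\sigma\le\sigma'$ everywhere.

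(iii) For $t\le L$, we have $\bar F_t-n_t\ge\int_{(L,\infty)}(1-e^{-\alpha(u-L)})\de F(u)>0$. If $k\ge0$, feasibility gives $v\le0$, so $\sigma\ge g(\bar F-n)-(c(z)-g)n$. If $k<0$, comparison with working forever gives $v\ge-z(n^0-n)\ge-z(\bar F-n)$. Hence $\sigma\ge\delta(1-z)(\bar F-n)-(c(z)-g)\bar F$, where $1-z\ge e^{-\delta L}$. The claim follows in both cases.
\end{proof}

\paragraph{Periodic policies} For $x>0$, let $\Phi_x(s)=e^{-ks}[\psi(s)-x\phi(s)]$. Then
\begin{equation}\label{eq:Phi}
\Phi_x'(s)=e^{-\lambda_0s}\bigl(g-xe^{\alpha s}c_s\bigr).
\end{equation}
This is a sum of at most three exponentials. By Rolle's theorem, it vanishes identically or has at most two zeros, counted with multiplicity.

\begin{lem}[Feasible periods]\label{lem:periods}\mbox{}
\begin{enumerate}
\item The period $\tau$ is feasible if and only if $e^{-\alpha\tau}\ge\max_{s\le\tau}R(s)$.
\item The period $\tau_S$ is feasible if and only if $\tau_N\le\tau_S\le\tau_L$. In that case, either $c_{\tau_S}=g$ or no $\SW(s)$ with $0<s<\tau_S$ is a best response.
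\item Let $\rho=0$ and $k>0$. If $s>0$ and $R(s)=\max_{u\le s}R(u)$, then $R'(s)>0$. So $R$ has no interior maximizer on any interval $[0,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from shirking first and \eqref{eq:SWS}. For (ii), let $\Phi=\Phi_x$ with $x=e^{-\alpha\tau_S}$. It vanishes at $0$ and $\tau_S$. The two inequalities say that $\Phi'(0)\le0\le\Phi'(\tau_S)$, so they are necessary. If they hold and $\Phi\ge0$ at an interior point, then $\Phi'$ has three zeros. So $\Phi\equiv0$ and $c_{\tau_S}=g$.

For (iii), let $\Phi=\Phi_{R(s)}$. Since $c_t\to-k<0$, we have $\Phi'>0$ for large arguments. Also $\Phi(0)=\Phi(s)=0$ and $\Phi\le0$ in between, so $\Phi'$ changes from negative to positive in $(0,s)$. If $\Phi'(s)=0$, this second zero would be simple and the last. Then $\Phi'$ would be negative after $s$, a contradiction. Thus $\Phi'(s)>0$.
\end{proof}

\subsection{Multipliers}

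In this subsection, the objective is $\E e^{-\lambda T}$ for some $\lambda\in(0,\lambda_1]$, and $C^*$ is the corresponding value. The constraints are unchanged. We need $\lambda<\lambda_1$ only in Step 5 of the proof of Theorem~\ref{thm:maintenance}.

Let $\nu$ be a measure on $\BB\setminus\{0\}$ such that $S_t=\int b_tD_t\de\nu$ is locally integrable on $[0,\infty)$. Let $\eta$ be a locally finite measure on $[0,\infty)$, the multiplier on \eqref{eq:local}. Define
\[
I(t)=e^{-\lambda t}+\int h(b;t)\de\nu+\int_{[0,t)}\bigl(g-\delta e^{-\alpha(t-u)}\bigr)\de\eta(u).
\]
The function $I$ is left-continuous and jumps down at atoms of $\eta$. Call $(\nu,\eta)$ a \emph{certificate} if $I\ge C^*$ on $(0,\infty)$.

We use the usual verification argument. Suppose $S$ is integrable and $\eta$ is finite. If a feasible $F$ is concentrated on the minimizers of $I$, and the constraints charged by $\nu$ and $\eta$ bind, then $F$ is optimal and $(\nu,\eta)$ is a certificate. The next lemma provides a converse.

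\begin{lem}[Duality]\label{lem:dual}
Let $\kappa>0$. An optimal policy and a certificate exist, and $C^*<1$. For every optimal $F$ and every certificate, $I(T)=C^*$ almost surely, $\nu$-almost every path is a best response, and \eqref{eq:local} binds $\eta$-almost everywhere.
\end{lem}

\begin{proof}
Fix $\gamma>\gamma^*$ and let $\|b\|=\int_0^\infty e^{-\gamma t}b_tD_t\de t$. Under the exponential distribution with rate $\gamma$, we have $n_t\ge\bar F_t\gamma/(\gamma+\beta)$, so
\begin{equation}\label{eq:slater}
J(b)=v_0\le-\eps\|b\|.
\end{equation}
Thus $C^*<1$. The feasible distributions on $[0,\infty]$ form a compact set. Mass at $\infty$ makes $\WS(t)$ profitable for large $t$. Mass at $0$ is suboptimal, since conditioning on $T>0$ preserves feasibility. So an optimum on $(0,\infty)$ exists.

Let $C_m$ be the minimum of $\E e^{-\lambda T}+m\max_bJ(b)$ over distributions on $[0,\infty]$. By compactness, $0\le C_m\uparrow C^*$. The minimax theorem for a continuous payoff on compact strategy spaces \citep{Sion} gives a measure $\nu_m$ on $\BB$ with $e^{-\lambda t}+\int h(b;t)\de\nu_m\ge C_m$ for all $t$. By \eqref{eq:slater}, $\int\|b\|\de\nu_m\le1/\eps$.

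Pass to a subsequence along which $\|b\|\nu_m$ converges weakly and $(\int b_tD_t\de\nu_m)\de t$ converges vaguely to some $\Sigma$. Define $\nu$ by letting $\|b\|\nu$ be the first limit restricted to $\BB\setminus\{0\}$. By lower semicontinuity, $\eta:=\Sigma-S_t\de t$ is nonnegative. From \eqref{eq:hdot},
\[
h(b;t)=\int_0^t\bigl(g-\delta e^{-\alpha(t-u)}\bigr)b_uD_u\de u+\kappa\int_0^te^{-\alpha(t-u)}b_uy_u\de u .
\]
The last term is $O(\|b\|^2)$, so its ratio to $\|b\|$ extends continuously by zero to $b=0$. Taking limits gives $I(t)\ge C^*$ whenever $\Sigma\{t\}=0$. Left-continuity gives it for all $t>0$.

Now take any optimal $T$ and any certificate. Since $\dot h\ge0$ while the agent works,
\begin{equation}\label{eq:trunc}
h(b;T\wedge L)\le h(b1_{[0,L)};T).
\end{equation}
Thus $T\wedge L$ is feasible. By Fubini's theorem, $\E e^{-\lambda(T\wedge L)}-C^*$ is the sum of three nonnegative terms: $\E[I(T\wedge L)-C^*]$, the $\nu$-integral of the slack in the global constraints for $T\wedge L$, and the $\eta$-integral of the slack in its local constraints. Let $L\to\infty$ and apply Fatou's lemma.
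\end{proof}

For the rest of this subsection, let $\kappa>0$, and fix an optimal $F$ and a certificate. Statements about paths hold $\nu$-almost everywhere. Let $Z=\{t\in(0,\bar t):I(t)=C^*\}$. A \emph{gap} is a component of $(0,\bar t)\setminus Z$. Put $p=\alpha-\lambda$ and $q=\lambda_0-\lambda$, so $(p,q)=(\rho,k)$ when $\lambda=\lambda_1$. Define $w(t)=\int b_t\de\nu$ and
\begin{gather*}
A=(g+\lambda_0)e^{\lambda t}\int bD\de\nu,\qquad B=\beta e^{\lambda t}\int bD(1-z)\de\nu,\\
M=\alpha e^{\lambda t}\Bigl[\int(1-b)y\de\nu+\delta\eta\{0\}e^{-\alpha t}\Bigr],\\
P=A-B+M-\lambda,\qquad G=(\alpha-\lambda_0)A+\kappa B-\lambda p .
\end{gather*}
While no path switches action, $\dot A=-qA$, $\dot B=-(\delta+q)B$, and $\dot M=-pM$.

\begin{lem}[Dynamics of the multipliers]\label{lem:dyn}
The measure $\eta$ vanishes on $(0,\bar t]$. On compact subsets of $(0,\bar t)$, the function $I$ is Lipschitz, $w$ has bounded variation, and each path switches finitely often. Take right-continuous versions. Then $P=e^{\lambda t}I'(t+)$ and
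\begin{align}
\de P&=(G-pP)\de t-\mu^++\mu^-,\label{eq:dP}\\
\de G&=-(qG+\lambda pq+\kappa\delta B)\de t+\tilde\mu^+-\tilde\mu^-,\label{eq:dG}\\
\mu^+&=1_Z\,G^+\de t .\label{eq:mu}
\end{align}
Here $\mu^\pm$ and $\tilde\mu^\pm$ have densities with respect to $(\de w)^\pm=\int(\de b)^\pm\de\nu$ that are locally bounded above and away from zero.
\end{lem}

\begin{proof}
If \eqref{eq:local} binds at $u\in(0,\bar t)$, then $F$ charges $(u-\eps,u]$ for every $\eps$, by \eqref{eq:dsigma} for $b\equiv0$. So $I(u)=C^*$. Likewise $I(\bar t)=C^*$ if $\bar t<\infty$. As $I$ cannot jump below $C^*$, the measure $\eta$ has no atom in $(0,\bar t]$. Hence $I$ is continuous on $(0,\bar t)$, and gaps are open and carry no $F$-mass or $\eta$-mass.

In a gap, each path is nonincreasing. By \eqref{eq:hdot} and Lemma~\ref{lem:BR}(iii), $\dot h$ can only jump up there. So $I''\ge-K(1+S)$ in every gap, in the sense of distributions. Let $\Theta''=K(1+S)$. Then $I+\Theta$ is convex in each gap. At each point of $Z$, the convex function $C^*+\Theta$ touches it from below. Thus $I+\Theta$ is continuous and has a local supporting line everywhere, so it is convex. It follows that $I$ is locally Lipschitz and that $I'$ has locally bounded variation and no downward jumps.

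By \eqref{eq:hdot},
\begin{equation}\label{eq:dI}
\de I=(-\lambda e^{-\lambda t}+\alpha Y-Q)\de t-(\delta-g)\de\eta,
\end{equation}
where $Y_t=\int y_t\de\nu+\delta\int_{[0,t)}e^{-\alpha(t-u)}\de\eta(u)$ and $Q=\int bD(c(z)-g)\de\nu$. So $\eta$ is absolutely continuous on $(0,\bar t)$. By Lemma~\ref{lem:BR}(i) for $b\equiv0$, it is concentrated on a null set, so it vanishes there. Since $|Q-(\delta-g)S|\le\kappa Y$, the functions $S$ and $w$ are locally essentially bounded. Also $Q$ agrees almost everywhere with a function of locally bounded variation.

By Lemma~\ref{lem:BR}(ii), the sets $\{b:b_t=1\}$ are nested. The functions $D(c(z)-g)$ are uniformly Lipschitz, and they are at least $\eps$ when the path works. Hence, for $t,t'$ outside a null set,
\[
\eps|w(t)-w(t')|\le|Q_t-Q_{t'}|+K|t-t'| .
\]
So $w$ has a version of locally bounded variation. Nesting also gives $\int|b_{t+\Delta}-b_t|\de\nu=|w(t+\Delta)-w(t)|$. Integrate over $t$, divide by $\Delta$, and use Fatou's lemma to get $\int|\de b|\de\nu\le|\de w|$. Thus paths switch finitely often and $\int(\de b)^\pm\de\nu=(\de w)^\pm$.

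Along each path, $\dot h=b[(g+\lambda_0)D-\beta D(1-z)]+(1-b)\alpha y$. This gives the formula for $I'$. Differentiating path by path gives \eqref{eq:dP} and \eqref{eq:dG}, with
\begin{align*}
\mu^\pm&=\int e^{\lambda t}D\,[c(z)-g]\,(\de b)^\pm\de\nu,\\
\tilde\mu^\pm&=\int e^{\lambda t}D\,[(g+\lambda_0)c(z)+(\delta-g)\kappa(1-z)]\,(\de b)^\pm\de\nu .
\end{align*}
Lemma~\ref{lem:BR}(iii) bounds the weights at switches. In particular, $\mu^+\perp\mu^-$. The measure $\mu^+$ is concentrated on $Z$, and it has no atoms because $P$ has no downward jumps. At points of $Z$ where $P$ is continuous, $P=0$. The nonatomic part of the derivative of a function of bounded variation vanishes on each level set \citep[Proposition 3.92]{AFP}. Hence $\mu^+-\mu^-=G\de t$ on these points, which gives \eqref{eq:mu}.
\end{proof}

\begin{lem}[Sign of $G$]\label{lem:sign}\mbox{}
\begin{enumerate}
\item If $G>0$ on $(0,t_1)$, where $t_1\le\bar t$, then the finite times $t\in(0,t_1]$ with $I(t)=C^*$ form an interval, possibly empty. On its interior, $w$ is continuous and strictly increasing, and each path is nondecreasing.
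\item Suppose $G(t_0)\le0$ and $\lambda pq+\kappa\delta B\ge0$ on $[t_0,t_2)$. On this interval, $\mu^+=0$ and $e^{qt}G$ is nonincreasing. It decreases strictly where $\lambda pq+\kappa\delta B>0$.
\item If $\bar t<\infty$ and $w$ is nonincreasing near $\bar t$, then $P(\bar t-)=0$, $G(\bar t-)\ge0$, and
\begin{equation}\label{eq:terminal}
\lambda e^{-\lambda\bar t}=\alpha\delta\eta\{0\}e^{-\alpha\bar t}+\int D_{\bar t}\bigl[\alpha z_{\bar t}+(g-c(z_{\bar t}))^+\bigr]\de\nu .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) In a gap between two such times, $e^{pt}P$ starts nonnegative and increases strictly. So $I$ could not return to $C^*$. On the interior of the interval, $P=0$. Then \eqref{eq:dP} and \eqref{eq:mu} give $\mu^-=0$ and $\mu^+=G\de t$.

(ii) By \eqref{eq:dG} and \eqref{eq:mu}, $\de G\le(KG^+-qG)\de t$. Gronwall's inequality gives $G\le0$, and the rest follows.

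(iii) Let $\Lambda=-\lambda e^{-\lambda t}+\alpha Y+\int D(g-c(z))^+\de\nu$. It is continuous at $\bar t$, since $D(g-c(z))^+\le\kappa y$ and $\eta\{\bar t\}=0$. By \eqref{eq:dI}, $\de I\le\Lambda\de t$ on $(0,\infty)$. By \eqref{eq:end}, paths that shirk near $\bar t$ have $z$ bounded away from zero, and $b(g-c(z))\to(g-c(z_{\bar t}))^+$. Dominated convergence gives $I'(\bar t-)=\Lambda(\bar t)$. Since $\bar t$ minimizes $I$, we get $\Lambda(\bar t)=0$. This proves \eqref{eq:terminal} and $P(\bar t-)=0$.

By \eqref{eq:end}, a path that switches at $t$ has $|c(z_t)-g|\le K(\bar t-t)$. Since $w(t)-w(\bar t-)\to0$, we have $\mu^-((t,\bar t))=o(\bar t-t)$. So \eqref{eq:dP} gives $P(t)=-G(\bar t-)(\bar t-t)+o(\bar t-t)$. If $G(\bar t-)<0$, then $I$ increases strictly just before its minimizer $\bar t$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}\label{sec:proof1}

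Take $\lambda=\lambda_1$.

\paragraph{BK's multipliers} Suppose $\delta+k>0$. Along the path that always shirks, $e^{\lambda_1t}\dot h$ equals
\[
f(t)=(g+\lambda_0)e^{-kt}-\beta e^{-(\delta+k)t}.
\]
Since $\beta>g+\lambda_0$, we have $f'>0$ on $[0,\hat\tau)$. Along this path $e^{\lambda_0t}h$ is strictly convex and vanishes at $0$ and $\tau_S$, so $f(\tau_S)>0$. If $k>0$, then $f(\hat\tau)=e^{-k\hat\tau}[g+\lambda_1\delta/(\delta+k)]>0$.

Let $\omega=\lambda_1/f(\tau_S\wedge\hat\tau)$ and $\eta=0$. Let $\nu$ put mass $\omega$ on always shirking and, if $k>0$, density $\omega ke^{-k\hat\tau}$ on $\WS(t)$ for $t\ge\hat\tau$. Integration shows that $A$ and $B$ are constant after $\hat\tau$. So $e^{\lambda_1t}I'(t)=\omega f(t\wedge\hat\tau)-\lambda_1$, and
\begin{equation}\label{eq:argmin}
\operatorname{argmin}I=\{\tau_S\}\ \text{ if }\tau_S<\hat\tau,\qquad \operatorname{argmin}I=[\hat\tau,\infty)\ \text{ otherwise.}
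\end{equation}

\paragraph{Sufficiency} Suppose the period $\tau_S$ is feasible and $\tau_S\le\hat\tau$. Then $\tau_N<\infty$, so $\delta+k\ge\kappa>0$. The multipliers above verify optimality. By Lemma~\ref{lem:dual}, every optimal $T$ satisfies $T\ge\tau_S$. Always shirking is then profitable unless $T=\tau_S$. With Lemma~\ref{lem:periods}(ii), this proves sufficiency and uniqueness in (ii).

Now let $\rho=0$. The longest feasible period is $\tau^*$. Let $s$ maximize $R$ on $[0,\tau^*]$. If $k>0$, then $\tau^*=\tau_S\wedge\tau_L$ by Lemma~\ref{lem:periods}(iii). If $s=0$, the cost is $g/\delta$, which is minimal by \eqref{eq:local} at $t=0$. If $s=\tau^*=\tau_S\le\hat\tau$, the preceding paragraph applies.

The remaining case is $k\le0$ and $0<s<\tau^*$. By \eqref{eq:Phi}, $g=e^{-\lambda_1(\tau^*-s)}c_s$. Also $g\le\delta e^{-\lambda_1\tau^*}$. So $g<c_s<\delta$, and $\delta+k>0$. Along $\SW(s)$, the function $e^{\lambda_1t}\dot h$ therefore increases until $s$, jumps up, and then equals a positive constant. A suitable mass on this path makes $I$ decrease until $s$ and remain constant afterward. So $\tau^*$ is optimal.

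\paragraph{Necessity} By BK's Theorem 4, we may assume $\kappa>0$. Suppose a period $\tau$ is optimal, and fix a certificate. By shirking first, $w$ is nonincreasing on $(0,\tau)$.

If $\rho>0$, then $G(\tau-)\ge0$ implies $w(\tau-)>0$. So a positive mass of paths shirk until $\tau$. Hence $\tau=\tau_S$, and $\tau_N\le\tau_S\le\tau_L$ by Lemma~\ref{lem:periods}(ii). If $\rho=0$ and $\hat\tau<\tau_S<\tau_L$, then again $\tau=\tau_S$. Here $\eta\{0\}=0$, so by \eqref{eq:terminal} a positive mass of paths have $z_\tau>0$. In both cases, it remains to rule out $\tau_S>\hat\tau$.

Let $X$ be exponential with rate $\gamma^*$. Against $X$, always shirking has $n=(g/\delta)\bar F$, $v=0$, and $\sigma(z)=\kappa zn\ge0$. By \eqref{eq:diff}, it is optimal from every state. Using \eqref{eq:trunc}, every path satisfies
\[
\E h(b;\tau+X\wedge L)-h(b;\tau)\le(1-g/\delta)\,y_\tau .
\]
The part of $\eta$ after $\tau$ contributes a nonpositive amount to $\E I(\tau+X\wedge L)$, since $X\wedge L$ is feasible. Let $L\to\infty$ in $\E I(\tau+X\wedge L)\ge I(\tau)$ to get
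\[
\frac{\lambda_1e^{-\lambda_1\tau}}{\lambda_1+\gamma^*}\le\Bigl(1-\frac g\delta\Bigr)\int y_\tau\de\nu+\frac{\alpha\delta\eta\{0\}e^{-\alpha\tau}}{\alpha+\gamma^*}.
\]
Multiply by $\lambda_1+\gamma^*$, use $\alpha\ge\lambda_1$, and subtract \eqref{eq:terminal}. The result is
\[
\int D_\tau\,\chi(z_\tau)\de\nu\ge0,\qquad \chi(z)=\Bigl[\frac{g(\delta+k)}{\delta}-\rho\Bigr]z-(g-c(z))^+ .
\]
Let $\bar z=1-e^{-\delta\tau_S}$. Since $c(\bar z)\le g$, we have $\chi(\bar z)=(\delta-g)[1-\bar z(\delta+k)/\delta]$. This is negative if $\tau_S>\hat\tau$. By Lemma~\ref{lem:periods}(ii), either every path has $z_\tau\in\{0,\bar z\}$, or $\chi$ is linear on $[0,\bar z]$. Either way the integral is negative, a contradiction. \qed

\paragraph{Proof of Remark~\ref{rem:threshold}} As $\lambda_0$ rises, $g+\lambda_0=u_0/U_1$ is fixed. The gain from always shirking is $h=(g+\lambda_0)\int_0^te^{-\lambda_0u}\de u-1+e^{-\beta t}$, which falls. So $\tau_S$ rises. Meanwhile $\hat\tau$ falls, and it is unbounded as $k\downarrow0$. The inequality $\tau_S<\tau_L$ says that $R(\tau_S)>R(0)$. The ratio $R(s)/R(0)$ rises with $\lambda_0$. For $k>0$, it also rises with $s$ once it exceeds $1$, by Lemma~\ref{lem:periods}(iii). So the set of $\lambda_B$ with $\hat\tau<\tau_S<\tau_L$ is open, upward closed, and bounded away from $\lambda_G$. Finally, $R'(0)/R(0)=\beta/2-\lambda_1$, which is positive under \eqref{eq:BK}. Lemma~\ref{lem:periods}(iii) then makes $R$ strictly increasing. \qed

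\subsection{Proof of Theorem~\ref{thm:maintenance}}

In Steps 1 and 2, $n$ and $v$ refer to always shirking. For any $F$, with $W=\bar F-n$, the right derivatives satisfy
\begin{equation}\label{eq:VN}
\dot W=-\beta n,\qquad \dot N=\kappa e^{-\alpha t}n,\qquad V=e^{-\lambda_1t}v,\qquad \dot V=kV-e^{-\lambda_1t}(g\bar F-\delta n).
\end{equation}

\paragraph{Step 1: Each $F_\tau$ is feasible} Suppose $W(\tau)>0$. Let $s$ be the smallest minimizer in $\Psi_\tau(N_\tau)$. Then $\psi'(s)\le N_\tau\phi'(s)$. For $s<\tau$, this is the first-order condition. For $s=\tau$, the infimum defining $N_\tau$ is not attained, so equality holds. The function
\[
t\mapsto ge^{-\lambda_1t}-k\Psi_\tau(N_\tau)+\kappa\phi(s)N_\tau-\delta e^{\rho t}N_\tau
\]
is decreasing and equals $\psi'(s)-N_\tau\phi'(s)$ at $t=s$. So it is nonpositive at $\tau$, which says that
\[
g-ke^{\lambda_1\tau}\Psi_\tau(N_\tau)\le c(z^*_\tau)\,(1-W(\tau)).
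\]
Hence $c(z^*_\tau)>g$ and $W(\tau)+n(\tau)\le1$.

While $W>0$, the function $N$ increases, so the denominator $c(z^*_t)-g$ in \eqref{eq:ODE} is positive and nondecreasing. With $N$ as the independent variable, the system is measurable in $N$ and locally Lipschitz in $(t,W)$. So it has a unique solution.

Let $\tau$ be admissible. The numerator of $n$ has derivative at most $\lambda_1$ times its value, so $\de n\le\lambda_1n\de t$. Since $\beta>\lambda_1$, the sum $W+n$ is strictly decreasing. It tends to zero, because $\dot W\le-\gamma^*W$ and $n$ is integrable. Thus $F_\tau$ is a distribution with support $[\tau,\infty)$.

The function $n$ in \eqref{eq:ODE} is a bounded solution of $\de n=\beta n\de t-\de F_\tau$. So $n$, $W$, and $N$ are the functions generated by $F_\tau$. Moreover, $\Psi_\tau(N(t))$ solves the equation for $V$ in \eqref{eq:VN} and tends to zero. As $k\ge0$, we get $V=\Psi_\tau(N)$ on $[\tau,\infty)$. The formula for $n$ says that always shirking has $\sigma_t(z)=\kappa(z-z^*_t)n_t$.

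Fix a path $b$. For $t\ge\tau$, let $j(t)$ be the highest gain from following $b$ until $t$ and then some $\WS(t')$ with $t'\in[t,\infty]$. In state $z$, the best $t'$ maximizes $\Psi_\tau(N(t'))-ze^{\rho t}N(t')$. By concavity, $t'=t$ is best if $z\ge z^*_t$. By \eqref{eq:diff}, $j$ is Lipschitz. Let $t$ be a continuity point of $F_\tau$ at which $j$ is differentiable.
\begin{itemize}[itemsep=2pt]
\item If $z_t\ge z^*_t$, bound $j(t-\Delta)$ below by the gain from shirking from $t-\Delta$ onward. By \eqref{eq:diff} and $\sigma_t(z_t;\WS(t))\ge0$, we get $j'(t)\le0$.
\item If $z_t<z^*_t$, let $t'$ be best at $t$. Bound $j(t-\Delta)$ below by the gain from switching to $\WS(t')$ at $t-\Delta$. By \eqref{eq:compare}, $\sigma_t(z_t;\WS(t'))<\sigma_t(z^*_t;\WS(t))=0$. So again $j'(t)\le0$.
\end{itemize}
Thus $J(b)=j(\infty)\le j(\tau)$. Finally, $j(\tau)\le0$ by shirking first, \eqref{eq:SWS}, and $V=\Psi_\tau(N)$.

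\paragraph{Step 2: Identifying $F_\tau$} Put $\Psi_0=0$. Say that $F$ is \emph{tight} at $\tau\in[0,\bar t)$ if it has no mass before $\tau$, always shirking gains zero, and $V=\Psi_\tau(N)$ on $[\tau,\bar t)$. We claim that if an optimal $F$ is tight at $\tau$, then $\tau$ is admissible and $F=F_\tau$.

Differentiating $V=\Psi_\tau(N)$ from the right and using \eqref{eq:VN} gives
\[
(c(z^*_t)-g)\,n_t=gW(t)-kv_t>0 .
\]
This is \eqref{eq:ODE}. If $\bar t$ were finite, divide by $\bar F_t$ and let $t\uparrow\bar t$. The right side would tend to zero, while the left would stay away from zero because $z^*$ is nonincreasing. So $\bar t=\infty$.

If $\tau=0$, the equation makes $F$ exponential with rate $\gamma^*$. Then \eqref{eq:local} is slack at $0$, so a certificate has $\eta\{0\}=0$ and $I(0+)=1>C^*$. This contradicts $0\in\operatorname{supp}F$. So $\tau>0$.

Always shirking binds, so $s=\tau$ is a minimizer in $\Psi_\tau(N(\tau))$. Hence $N(\tau)\le N_\tau$. Suppose the inequality is strict, and take $t>\tau$ with $N(t)<N_\tau$. Then $\SWS(\tau,t)$ is a best response. Along it, $\sigma_{\tau-}\le\sigma_\tau\le0$, by \eqref{eq:dsigma} and Lemma~\ref{lem:BR}(iii). So the left derivative of \eqref{eq:SWS} at $s=\tau$ is nonpositive. This gives $N(t)\ge\psi'(\tau)/\phi'(\tau)\ge N_\tau$, a contradiction. Thus $N(\tau)=N_\tau$ and $W(\tau)=1-e^{\alpha\tau}N_\tau$. Since $W>0$ and $V\to0$, the claim follows.

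\paragraph{Step 3: If $p>0$ and $q\ge0$, then $G>0$ on $(0,\bar t)$} Fix an optimal $F$ and a certificate, and suppose $G(t_0)\le0$. By Lemma~\ref{lem:sign}(ii), $w$ and $e^{qt}G$ are nonincreasing after $t_0$. Moreover, $G<0$ there, because $B=0$ implies $G=-\lambda p$. If $\bar t<\infty$, this contradicts Lemma~\ref{lem:sign}(iii).

Let $\bar t=\infty$. Then $A$ decreases to a limit and $B\to0$. Also $M\to0$, since $\de M\le-pM\de t+\alpha(\de w)^-$. So $P$ converges. Its limit is zero, because $Z$ is unbounded and $P(t-)\le0\le P(t)$ on $Z$. Thus $A\to\lambda$. This forces $q=0$, and then $G\to0$. But $G$ is negative and nonincreasing, a contradiction.

\paragraph{Step 4: If $G>0$ on $(0,\bar t)$ and $F$ is not periodic, then $F$ is tight} By Lemma~\ref{lem:sign}(i), $Z$ is an interval with endpoints $\tau<\bar t$. Paths are nonincreasing before $\tau$ and nondecreasing after it, and $\mu^+$ has no atom at $\tau$. So each path is some $\SWS(s,t)$ with $s\le\tau\le t$. As $w$ increases strictly, the dates $t$ are dense in $[\tau,\bar t)$. Feasibility, \eqref{eq:SWS}, and continuity give $V=\Psi_\tau(N)$. If $\tau>0$, then $G(\tau)>0$ gives $w(\tau-)\ge w(\tau)>0$, so always shirking is a best response. If $\tau=0$, this follows from $V(0)=0$.

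For $\rho>0$, take $\lambda=\lambda_1$. Steps 2--4 show that every optimal policy equals $F_\tau$, where $\tau$ is the smallest minimizer of $I$. One certificate serves for all optimal policies, so the optimum is unique. With Step 1, this proves (i) for $\rho>0$.

\paragraph{Step 5: No recovery} Let $\rho=0$. By Theorem~\ref{thm:periodic}, $k>0$. For $\lambda<\lambda_1$ we have $p,q>0$. So the optimum for the objective $\E e^{-\lambda T}$ is periodic, or it is tight with $\bar t=\infty$. Its delay is at most $\tau_L$, by \eqref{eq:local}. Let $\lambda\uparrow\lambda_1$ along a sequence for which these optima and their delays converge. The limit solves \eqref{eq:P}, so it is not periodic. The quantities $V(t)$, $N(t)$, and $\Psi_\tau$ pass to the limit, so it is tight. By Step 2, some $F_\tau$ is optimal.

For uniqueness, take $\lambda=\lambda_1$, so $p=0$. By Step 4, it suffices to show that $C^*=g/\delta$ if $G\le0$ somewhere. Let $t_0=\inf\{t:G(t)\le0\}$. After $t_0$, both $w$ and $e^{kt}G$ are nonincreasing.

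Suppose $G<0$ somewhere. Then $\bar t=\infty$ by Lemma~\ref{lem:sign}(iii). Here $\tau_N<\infty$. A path that shirks after $t_0+\tau_N$ has shirked since $t_0$, so it has $c(z)\le g$ and never stops. Thus eventually $\de P=G\de t<0$, which contradicts the unboundedness of $Z$.

Hence $G=0$ after $t_0$. By \eqref{eq:dG}, $B=0$ and $w=0$ there. So $P$ is constant there. The constant is zero, by Lemma~\ref{lem:sign}(iii) or the unboundedness of $Z$.

Suppose $t_0>0$. On $(0,t_0)$ we have $w>0$, and on $(0,t_0]$ we have $\de P\ge\mu^-$. If some $t<t_0$ were in $Z$, then $P(t)\ge0=P(t_0)$ would give $\mu^-((t,t_0])=0$. This contradicts $w(t)>0=w(t_0)$. So $F$ has no mass before $t_0$, and some $\SW(s)$ with $0<s\le t_0$ is a best response. By \eqref{eq:SWS}, $R(s)=C^*=\max_{u\le s}R(u)$. Along this path, $0\le\sigma_{s-}\le\sigma_s\le0$, so $R'(s)=0$. This contradicts Lemma~\ref{lem:periods}(iii).

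So $t_0=0$, and $I(t)=e^{-\lambda_1t}+\eta\{0\}(g-\delta e^{-\lambda_1t})$ is constant on $(0,\bar t)$. Therefore $C^*=g/\delta$.

\paragraph{Step 6: The BK policy} The BK policy has $V(\hat\tau)=0$ and $N(\hat\tau)=R(\hat\tau)$. If $R(s)>R(\hat\tau)$ for some $s<\hat\tau$, it is infeasible by \eqref{eq:SWS}. Otherwise $N_{\hat\tau}=R(\hat\tau)<e^{-\alpha\hat\tau}$, and \eqref{eq:ODE} reduces to $\dot W=-\gamma^*W$. So $\hat\tau$ is admissible and $F_{\hat\tau}$ is the BK policy. It is feasible by Step 1 and optimal by \eqref{eq:argmin}.

By Lemma~\ref{lem:dual}, any optimal policy has no mass before $\hat\tau$, has $V=0$ after $\hat\tau$, and makes always shirking bind. It is therefore tight at $\hat\tau$, and it equals $F_{\hat\tau}$. For $\rho=0$, Lemma~\ref{lem:periods}(iii) reduces the condition to $R(\hat\tau)\ge R(0)$, which is \eqref{eq:BKexact}. \qed

\subsection{Proof of Theorem~\ref{thm:innovation}}

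Take $\lambda=\lambda_1$, so $p=\rho>0$ and $q=k<0$. Note that $\delta+k>0$.

\paragraph{The time $s^*$} The function $e^{\alpha s}c_s$ is strictly convex. By \eqref{eq:Phi}, each $\Phi'_x$ is positive only on an interval, so $R$ is quasiconcave. Also $R$ is positive and tends to zero, so it has a maximizer $s^*$. With $x=R(s^*)$, we have $\Phi_x\le0$ and $\Phi_x(s^*)=\Phi_x'(s^*)=0$, including when $s^*=0$. Hence
\begin{equation}\label{eq:sstar}
e^{\alpha s^*}R(s^*)\,c_{s^*}=g,
\end{equation}
and $e^{\alpha s}c_s$ increases strictly after $s^*$. So $\Phi_x<0$ after $s^*$, the maximizer is unique, and $H>0$. If $s^*\ge\tau_N$, then \eqref{eq:sstar} gives $\tau_S\le s^*$. The period $\tau_S$ would be feasible and therefore optimal. So $s^*<\tau_N$.

\paragraph{Step 1: Freezing} Fix an optimal $F$ and a certificate. To \emph{freeze} at $t_0$, hold each path at its time-$t_0$ action forever and delete $\eta$ on $(0,\infty)$. This leaves $I$ unchanged up to $t_0$. With $\bar B=\lambda_1\rho|k|/(\kappa\delta)$, the frozen multipliers satisfy
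\[
\dot B=-(\delta+k)B,\qquad \dot G=|k|G+\kappa\delta(\bar B-B),\qquad \dot P=G-\rho P=|k|A+(\delta+k)B-\rho M .
\]
If $t_0<\bar t$, the frozen $P$ cannot be positive on all of $(t_0,\infty)$. Otherwise we would have a certificate with $I>C^*$ after $t_0$, contrary to Lemma~\ref{lem:dual}. On $Z$ we have $P\ge0$, and $G\ge0$ implies $B>0$. We conclude that
\begin{equation}\label{eq:freeze}
t\in Z\ \text{ and }\ B(t)\le\bar B\quad\Longrightarrow\quad G(t)<0 .
\end{equation}

\paragraph{Step 2: $G$ is not always positive} Suppose $G>0$ on $(0,\bar t)$. By Lemma~\ref{lem:sign}(i), $Z$ is an interval with endpoints $\tau<\bar t$, on which paths are nondecreasing and $w$ increases strictly. If $\bar t<\infty$, fix $L\in(\tau,\bar t)$. A path that starts shirking at $t>L$ has $c(z_t)\ge c(z_L)\ge g+\eps$. For $t$ near $\bar t$, this contradicts \eqref{eq:end}. If $\bar t=\infty$, then $A$ increases and $M\to0$. Freezing at a time when $|k|A>\rho M$ contradicts Step 1. So $t_1=\inf\{t:G(t)\le0\}$ is less than $\bar t$.

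\paragraph{Step 3: Two spells} We claim that $G<0$ on $Z_2:=Z\cap(t_1,\bar t)$. Take any $t_0$ with $G(t_0)\le0$. Let $t_2$ be the first time from $t_0$ onward with $B\le\bar B$, or $\bar t$ if there is none. By Lemma~\ref{lem:sign}(ii), $e^{kt}G$ decreases strictly on $[t_0,t_2)$.

Suppose $t_2<\bar t$. Then $G(t_2)\le0$. By \eqref{eq:mu}, $\de B\le[KG^+-(\delta+k)B]\de t$. So $B<\bar B$ just after $t_2$. While $B\le\bar B$, \eqref{eq:freeze} gives $\mu^+=0$, so $B$ is nonincreasing. Hence $B<\bar B$ on $(t_2,\bar t)$. The claim now follows from \eqref{eq:freeze}.

So paths are nonincreasing after $t_1$. With Lemma~\ref{lem:sign}(i), each path shirks on a set $[0,s)\cup[t,t')$ within $[0,\bar t)$. If $\bar t<\infty$, then $G(\bar t-)\ge0$ forces $t_2<\bar t$. Freezing each path at its left limit at $\bar t$ then gives $P\ge0$ afterward. In all cases, we have a certificate that charges only two-spell paths and the local constraint at $0$. That local constraint follows from the constraints for $\SW(s)$ as $s\downarrow0$. If $T'$ is feasible in the relaxation, so is $T'\wedge L$, by \eqref{eq:trunc}. Thus $\E e^{-\lambda_1(T'\wedge L)}\ge\E I(T'\wedge L)\ge C^*$. Letting $L\to\infty$ shows that $F$ solves the relaxation.

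\paragraph{Step 4: Uniqueness} Let $F$ be the average of two optimal policies. Let $F'$ be either one, and let $\bar t'\le\bar t$ be the end of its support. We show that $F'=F$.

Each $t\in Z_2$ is in the support of $\mu^-$. Otherwise $P(t)=0$ and $\dot P(t)=G(t)<0$ at a minimizer of $I$. Taking a limit of paths, we get a best response to both $F$ and $F'$ that shirks on $(t_1,t)$ and works on $(t,\bar t)$. It has $c(z_t)>g$ by Lemma~\ref{lem:BR}(iii). So $t\ne\bar t'$, by \eqref{eq:end} for $F'$. Since $I(\bar t')=C^*$ when $\bar t'$ is finite, either $\bar t'\le t_1$ or $\bar t'=\bar t$.

Suppose $\bar t'=\bar t$. Under both policies, this path has $\sigma_{t-}\ge0\ge\sigma_t$. By \eqref{eq:dsigma}, neither policy has an atom at $t$, and both satisfy
\begin{equation}\label{eq:m}
m_t:=n^0_t/\bar F_t=g/c(z_t).
\end{equation}
In gaps, $\dot m=\alpha m$. If $\bar t<\infty$, then $m_{\bar t-}=1$. So $m$ is the same under both policies on $(t_1,\bar t)$. The function $\bar F-n^0$ has logarithmic derivative $-\alpha m/(1-m)$, so $m$ determines $\bar F$ up to a factor. In either case, therefore, $\bar F'=\xi\bar F$ on $[t_1,\infty)$ for some $\xi\ge0$.

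If $Z\cap(0,t_1]$ is empty, then $\xi=1$ and we are done. Otherwise let $[\tau,\tau']$ be its closure. The difference $\Delta=\bar F'-\xi\bar F$ vanishes on $[\tau',\infty)$. For a dense set of $t\in(\tau,\tau')$, neither policy has an atom at $t$ and some path starts shirking at $t$. This path has $\sigma_t=0$ under both policies. That is,
\[
(c(z_t)-g)\,\bar F_t=c(z_t)(\bar F_t-n_t)-kv_t .
\]
Integration by parts expresses the right side as an integral of $\bar F$ over $(t,\infty)$ against a kernel that is bounded uniformly over paths. By Lemma~\ref{lem:BR}(iii) and right-continuity, $|\Delta_t|\le K\int_t^{\tau'}|\Delta|$ on $[\tau,\tau']$. So $\Delta=0$ on $[\tau,\infty)$. Thus $F'$ is $\xi F$ plus a signed mass $1-\xi$ at $\tau$. Both policies cost $C^*$, and $C^*<e^{-\lambda_1\tau}$ because $F$ is not periodic. Hence $\xi=1$.

\paragraph{Step 5: Support and tail} If $\bar t<\infty$, then $G(\bar t-)\ge0$ gives $w(\bar t-)>0$. By \eqref{eq:end}, some path has $c(z_{\bar t})\le g$, so $\tau_N<\infty$. Conversely, suppose $\tau_N<\infty$ and $\bar t=\infty$. No path switches after $t_1+\tau_N$. So $P$ is eventually a sum of exponentials with constant term $-\lambda_1$. It has finitely many zeros, contrary to the unboundedness of $Z$.

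Now let $\tau_N=\bar t=\infty$. Then $w\to0$, since otherwise $A\to\infty$ and $P\to\infty$. On $(0,t_1)$, the inequality $G>0$ bounds $w$ away from zero. By nesting, paths that stop late have shirked since time $0$. So \eqref{eq:m} reads $m_t=g/c_t$ at late points of $Z$. A late gap $(t,t')$ would give $e^{\alpha t}c_t=e^{\alpha t'}c_{t'}$, which is impossible. Thus $m_t=g/c_t$ for all large $t$. The hazard rate is then $(\alpha m-\dot m)/(1-m)=H$. This proves (i).

\paragraph{Step 6: $F^{\SW}$ is feasible} The integral of $H$ over $(s^*,\tau_N)$ diverges. On this interval, $n^0$ and $g\bar F/c$ both solve $\dot x=\alpha x-H\bar F$ and vanish at the right end. So they are equal. By \eqref{eq:sstar}, $\E e^{-\alpha T}=R(s^*)$. For any $b$, \eqref{eq:diff} gives
\begin{equation}\label{eq:SWfeas}
J(b)-J(b1_{[0,s^*)})=\int_{s^*}^{\tau_N}b_tD_t\,(c_t-c(z_t))\,n^0_t\de t\le0,
\end{equation}
because $z_t\le1-e^{-\delta t}$. Also $J(b1_{[0,s^*)})\le0$, by shirking first and \eqref{eq:SWS}. So $F^{\SW}$ is feasible. The cases of equality show that, up to time $\tau_N$, its best responses are always working and the paths $\SW(s)$ with $s\ge s^*$.

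\paragraph{Step 7: When $F^{\SW}$ is optimal} For multipliers on these paths, $G=e^{-kt}\ell_t(w-\bar w)$, where $\bar w(t)=\lambda_1\rho e^{kt}/\ell_t$. The function $\bar w$ is strictly log-concave. By \eqref{eq:dP}, $P$ stays at zero on $(s^*,\tau_N)$ exactly when
\begin{equation}\label{eq:w}
(c_t-g)\,\dot w=\ell_t\,(w-\bar w).
\end{equation}
In terms of $Q=(c_t-g)e^{-\lambda_0t}w$, this is $\dot Q=\alpha gQ/(c_t-g)-\lambda_1\rho e^{-\lambda_1t}$. The integral of $1/(c_t-g)$ diverges at $\tau_N$. So the only solution with $Q$ bounded near $\tau_N$ is
\[
w^*(t)=\frac{\lambda_1\rho\,e^{kt}}{c_t-g}\int_t^{\tau_N}\exp\Bigl\{-\int_t^u\Bigl(\lambda_1+\frac{\alpha g}{c_x-g}\Bigr)\de x\Bigr\}\de u .
\]
Since $c_t$ decreases, $w^*\le\lambda_1\rho e^{kt}/(\alpha g)$. Condition \eqref{eq:SWcond} says that $w^*(s^*)\le\bar w(s^*)$.

If $F^{\SW}$ is optimal, a certificate has a nonincreasing $w$ that solves \eqref{eq:w}. So $w=w^*\le\bar w$, which gives \eqref{eq:SWcond}.

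For the converse, first note that $w^*\le\bar w$ wherever $\bar w$ is nonincreasing. Otherwise $w^*-\bar w$ would increase from then on, and \eqref{eq:w} would make $w^*$ unbounded. This proves the last sentence of (ii), whose inequality says that $\bar w'(s^*)\le0$.

Now assume \eqref{eq:SWcond}. While $\bar w$ increases, \eqref{eq:w} preserves the inequality $w^*\le\bar w$. So it holds throughout, and $w^*$ is nonincreasing. Put density $-\dot w^*(s)$ on $\SW(s)$ for $s^*<s<\tau_N$, and mass $w^*(\tau_N-)$ on always shirking. Since $G(s^*)\le0$, we have $A(s^*)<\lambda_1$. We can therefore add mass on $\SW(s^*)$, or on $\eta\{0\}$ if $s^*=0$, so that $P(s^*)=0$.

Then $P=0$ on $[s^*,\tau_N)$. Before $s^*$, the function $P+\lambda_1$ is a positive multiple of the increasing function $f$ from Appendix~\ref{sec:proof1}, and it jumps up at $s^*$. So $P<0$ there. If $\tau_N<\infty$, then \eqref{eq:w} and boundedness give $w^*(\tau_N-)=\bar w(\tau_N)$. Hence $\bar w\ge w^*\ge\bar w(\tau_N)$ just before $\tau_N$, and $\bar w$ decreases afterward by log-concavity. So $G>0$ and $P>0$ after $\tau_N$. Thus $F^{\SW}$ is concentrated on the minimizers of $I$, and all charged constraints bind. It is optimal. \qed

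\subsection{Verifying Example~\ref{ex:weak}}\label{sec:example}

With $\rho=0$, the cost of a policy is $N(\infty)$. The BK policy has $N(\hat\tau)=R(\hat\tau)=15g/16$ and $W(\hat\tau)=1-15g/2$. By \eqref{eq:VN}, its cost is
\[
\hat C=\frac{15g}{16}+\frac g4\cdot\frac{1-15g/2}{3+2g}=\frac{49}{4112}>\frac1{85}=\frac g\delta .
\]
By \eqref{eq:argmin}, $C^*\ge\hat C$. Equality would force an optimal policy to have no mass before $\hat\tau$, $V(\hat\tau)=0$, and $N(\hat\tau)=R(\hat\tau)<R(0)$. This is infeasible. So $C^*>\hat C>g/\delta$, and the unique optimum is some $F_\tau$.

Suppose its hazard rate is constant after $\tau$. Then $V(t)$ is a constant multiple of $e^{-\lambda_1t}\bar F_t$. If the multiple is negative, then $\tau$ does not maximize $R$ on $[0,\tau]$. By Lemma~\ref{lem:periods}(iii), $0$ does. Then $\Psi_\tau(N(t))<0$ gives $N(t)<R(0)$ for all $t$, contrary to $C^*>g/\delta$.

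So $V=0$ and $R(\tau)=N_\tau=\max_{s\le\tau}R(s)$. By Lemma~\ref{lem:periods}(iii), $R$ increases after $\tau$, so $\tau>\hat\tau$. After $\tau$, always shirking has $\sigma(z)=\kappa zn$, so by \eqref{eq:diff} a best response never works while $z>0$. With Lemma~\ref{lem:periods}(iii), the best responses are always shirking and the paths $\WS(t)$ with $\tau\le t\le\infty$. A certificate charges only these paths. It has $\eta=0$, by Lemma~\ref{lem:dyn} and $C^*>g/\delta$.

Let $\hat T$ follow the BK policy. Its tail is exponential with rate $\gamma^*$, so $\E h(\WS(t);\hat T\wedge L)\le0$ for $t\ge\tau$. Always shirking has finite $\nu$-mass and gains zero under $\hat T$. Hence $C^*\le\limsup_{L\to\infty}\E I(\hat T\wedge L)\le\hat C$, a contradiction. \qed

\end{document}
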